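\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathscr C}
\newcommand{\cE}{\mathscr E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Set}{\mathbf{Set}}

\title{The embedding theorem for adhesive categories\\ from a single cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lack proved that a small adhesive category embeds fully in a topos, by a functor preserving pullbacks and pushouts along monomorphisms. His proof and its later variants depend on the theorem that unions of subobjects are effective. We give a shorter proof in which unions play no part: the only preparation is one lemma, obtained by applying the defining axiom to one cube. The same proof works for every small $\cM,\cN$-adhesive category with pullbacks.
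\end{abstract}

\section{Introduction}

An embedding theorem tells us that a list of exactness axioms has left nothing out. The standard example is Barr's theorem for regular categories \cite{Barr}, which allows one to reason about finite limits and images as though working in a topos.

The adhesive categories of Lack and Soboci\'nski \cite{adh} axiomatize the behaviour of pullbacks and of pushouts along monomorphisms. Toposes are examples \cite{topos-adh}, and the matching embedding theorem is due to Lack \cite[Theorem~3.3]{Lack}: each small adhesive category admits a fully faithful functor to a Grothendieck topos, preserving pushouts along monomorphisms and whatever limits exist. Garner and Lack \cite{axioms} extended the theorem to pushouts along regular monomorphisms, and Castelnovo and Miculan \cite{CM} to certain other classes of pushouts. Our aim here is to simplify its proof.

The difficulty lies in describing the kernel pair of the map $g\colon A\to D$ obtained by pushing out $f\colon C\to B$ along a monomorphism $C\to A$. For sets, $g$ identifies two elements just when they are equal, or lie in $C$ and are identified by $f$. One therefore expects $A\times_DA$ to be the pushout
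\[
E=A+_C(C\times_BC).
\]
The proofs in \cite{Lack,axioms} establish this in three stages. The first is that pushouts along monomorphisms are pullbacks, and that monomorphisms are stable under pushout. The second is that binary unions are effective; this is quoted in \cite{Lack} from \cite{qadh}, and is proved in \cite{axioms} by way of a cancellation lemma for pullbacks. It implies that the comparison $E\to A\times_DA$ is monic. The third, going back to \cite{topos-adh}, is a sequence of pastings which shows that this monomorphism is invertible.

We never form the comparison map. Instead we place $E$ at a vertex of a cube over the given pushout, and the adhesive axiom then says outright that $E$ is the kernel pair. This replaces the second and third stages, while the first is a degenerate case of the same cube. Beyond elementary category theory, the only result we quote is that the sheaves on a small site form a topos.

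The rest of the argument has known sources. The site, and the short calculation with sheaves at the end, are Lack's; the calculation is also that of Voevodsky for regular cd-structures \cite[Proposition~2.15]{Voevodsky}. The conclusions of our lemma are those of \cite[Proposition~2.1 and Lemma~3.2]{Lack}, and the degenerate cube is the usual one for the first of these results, which comes from \cite{adh}. Guessing a pullback and confirming the guess by descent is familiar in homotopy type theory as the encode--decode method \cite{LS}. Closest to our cube is W\"arn's zigzag construction \cite[Section~3]{Warn}, which computes pullbacks of arbitrary homotopy pushouts as sequential colimits. The object $E$ occurs at its second step, and our lemma can be read as saying that no further step is needed when one leg is monic. We claim no priority for that method. The contribution here is to carry it out with only the colimits of an adhesive category, and so to remove unions from the embedding theorem.

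\section{Pushouts in adhesive categories}

A pushout
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
C \ar[r]^{f} \ar[d]_{m} & B \ar[d]^{n} \\
A \ar[r]_{g} & D }}
\end{equation}
is said to be \emph{along a monomorphism} when at least one of $m$ and $f$ is monic. It is \emph{van Kampen} when, for each commutative cube
\[
\xymatrix @R1pc @C1pc {
& C' \ar[rr] \ar[dl] \ar'[d][dd] && B' \ar[dl] \ar[dd] \\
A' \ar[rr] \ar[dd] && D' \ar[dd] \\
& C \ar'[r][rr] \ar[dl] && B \ar[dl] \\
A \ar[rr] && D }
\]
over it whose back face (over $f$) and left face (over $m$) are pullbacks, the top face is a pushout exactly when the front and right faces are both pullbacks. A category is \emph{adhesive} if it has pullbacks, and pushouts along monomorphisms exist and are van Kampen. Notice that these notions are unchanged when \eqref{eq:square} is transposed, so that $m$ trades places with $f$ and $g$ with $n$.

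Fix a pushout \eqref{eq:square} along a monomorphism in an adhesive category. Let $f_1,f_2\colon C_2\rightrightarrows C$ be the kernel pair of $f$, with diagonal $\gamma\colon C\to C_2$. Since $\gamma$ is split monic, we may form the pushout on the left of
\begin{equation}\label{eq:E}
\vcenter{\xymatrix{
C \ar[r]^{\gamma} \ar[d]_{m} & C_2 \ar[r]^{f_k} \ar[d]_{j} \ar@{}[dr]|{S_k} & C \ar[d]^{m} \\
A \ar[r]_{i} & E \ar[r]_{h_k} & A }}
\end{equation}
and since $mf_k\gamma=m$, we may define $h_k$ for $k=1,2$ by
\[
h_ki=1_A,\qquad h_kj=mf_k.
\]
Both rows of \eqref{eq:E} compose to identities, so the outer rectangle is a pushout. Hence the right-hand square $S_k$ is a pushout too.

\begin{lemma}\label{lem:cube}
The square \eqref{eq:square} is a pullback, and $h_1,h_2\colon E\rightrightarrows A$ is a kernel pair of $g$.
\end{lemma}

\begin{proof}
The composites $gh_ki=g$ and $gh_kj=nff_k$ do not depend on $k$, so $gh_1=gh_2$. Thus the cube
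\[
\xymatrix @R1.3pc @C1.6pc {
& C_2 \ar[rr]^{f_2} \ar[dl]_{j} \ar'[d][dd]_{f_1} && C \ar[dl]^{m} \ar[dd]^{f} \\
E \ar[rr]^(0.7){h_2} \ar[dd]_{h_1} && A \ar[dd]^(0.3){g} \\
& C \ar'[r][rr]^{f} \ar[dl]_{m} && B \ar[dl]^{n} \\
A \ar[rr]_{g} && D }
\]
commutes. Its bottom face is \eqref{eq:square}, its top face is the pushout $S_2$, and its back face is the pullback defining $C_2$. The two assertions of the lemma say that the right and front faces are pullbacks. By the van Kampen property, it is enough to show that the left face $S_1$ is a pullback.

Suppose first that $f$ is monic. Then $\gamma$ is invertible, and so is its pushout $i$. Their retractions $f_1$ and $h_1$ are therefore invertible, and $S_1$ is a pullback. This proves the lemma in this case, and as $h_1=i^{-1}=h_2$ it also shows that $g$ is monic. Since the square was arbitrary and may be transposed, we now know that every pushout along a monomorphism is a pullback, and that every pushout of a monomorphism is monic.

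Suppose instead that $m$ is monic. By what was just proved, its pushout $j$ is monic, and $S_1$, being a pushout along $j$, is a pullback.
\end{proof}

\section{Adhesive categories and sheaves}

We begin by recalling what is needed about sites. For a presheaf $F\colon\cC^{\mathrm{op}}\to\Set$, we write $x\cdot u$ for $(Fu)(x)$.

A \emph{coverage} on a small category $\cC$ assigns to each object $D$ a set of families $(p_a\colon D_a\to D)_a$, called covers, subject to one condition: given a cover $(p_a)$ of $D$ and a map $d\colon D'\to D$, there is a cover $(q_b)$ of $D'$ such that each $dq_b$ factors through some $p_a$. A family of elements $x_a\in FD_a$ is \emph{compatible} if $x_a\cdot u=x_{a'}\cdot v$ whenever $p_au=p_{a'}v$. The presheaf $F$ is a \emph{sheaf} if, for each cover and each compatible family, there is exactly one $z\in FD$ with $z\cdot p_a=x_a$ for all $a$. A coverage has the same sheaves as the Grothendieck topology it generates, so the full subcategory of sheaves is a Grothendieck topos \cite[Section~C2.1]{Elephant}.

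\begin{theorem}\label{thm:main}
For every small adhesive category $\cC$ there are a Grothendieck topos $\cE$ and a fully faithful functor $Y\colon\cC\to\cE$ which preserves pushouts along monomorphisms and all limits that exist in $\cC$.
\end{theorem}

\begin{proof}
Take as covers the pairs $(g,n)$ occurring in pushouts \eqref{eq:square} along monomorphisms. The pullback of such a square along any $d\colon D'\to D$ still has a monic leg, and is a pushout by the van Kampen property. So the covers form a coverage; let $\cE$ be its topos of sheaves. We claim that a presheaf $F$ is a sheaf if and only if it takes each of these squares to a pullback of sets.

A compatible pair $x\in FA$, $y\in FB$ certainly satisfies
\begin{equation}\label{eq:match}
x\cdot m=y\cdot f,
\end{equation}
and this gives the ``if'' part. For the converse, let $F$ be a sheaf. It suffices to show that every pair $(x,y)$ satisfying \eqref{eq:match} is compatible, and there are three conditions to check.

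If $gu=nv$, then Lemma~\ref{lem:cube} gives a map $w$ with $u=mw$ and $v=fw$, so $x\cdot u=y\cdot v$ by \eqref{eq:match}.

If $gu=gv$, then Lemma~\ref{lem:cube} gives a map $w$ with $u=h_1w$ and $v=h_2w$. The pair $(i,j)$ covers $E$ by construction, and the restrictions
\[
(x\cdot h_k)\cdot i=x,\qquad (x\cdot h_k)\cdot j=x\cdot mf_k=y\cdot ff_k
\]
do not depend on $k$. As $F$ is a sheaf, $x\cdot h_1=x\cdot h_2$, and so $x\cdot u=x\cdot v$.

If $nu=nv$, then $y\cdot u=y\cdot v$ by the preceding case, applied to the transposed square. This proves the claim.

Representable presheaves take pushouts to pullbacks, so by the claim they are sheaves. The Yoneda embedding thus restricts to a functor $Y\colon\cC\to\cE$, which is still fully faithful and still preserves all existing limits. Finally, for each sheaf $F$ we have $\cE(Y-,F)\cong F$, so by the claim $\cE(-,F)$ takes the image under $Y$ of \eqref{eq:square} to a pullback. That image is therefore a pushout in $\cE$.
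\end{proof}

\begin{remark}
Because it uses no unions, the proof applies to more restricted classes of pushouts. Let $\cC$ be a small category with pullbacks. Let $\cM$ be a class of monomorphisms and $\cN$ a class of maps, each containing the isomorphisms and stable under pullback and pushout, and suppose that $u\in\cN$ whenever $v$ and $vu$ are in $\cN$. Call a pushout \eqref{eq:square} \emph{admissible} if one of $m,f$ is in $\cM$ and the other is in $\cN$, and assume that all such pushouts exist and are van Kampen. Then \emph{$\cC$ has a fully faithful functor to a Grothendieck topos preserving admissible pushouts and all existing limits.}

Indeed, admissible pushouts are closed under transposition and pullback. To repeat the two proofs above with these pushouts, we need only know that if \eqref{eq:square} is admissible, then the two squares of \eqref{eq:E} exist and are admissible. If $f\in\cM$ and $m\in\cN$, this holds because $\gamma$ and $f_k$ are invertible and $j\in\cN$. If $m\in\cM$ and $f\in\cN$, then $f_k\in\cN$ by stability under pullback, $\gamma\in\cN$ because $f_k\gamma=1$, and $j\in\cM$ by stability under pushout.

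This covers every small $\cM,\cN$-adhesive category with pullbacks in the sense of \cite{CM}, where the embedding is obtained under further hypotheses on $\cM$ and $\cN$. In particular it covers the rm-adhesive categories of \cite[Theorem~C]{axioms}, with no need to know that their regular subobjects are closed under union.
\end{remark}

\begin{remark}
The longer route has a by-product which ours does not. It uses only that pushouts along monomorphisms are stable under pullback and are pullbacks, and this led Garner and Lack to the discovery that these two properties already imply the van Kampen property \cite[Theorem~A]{axioms}. We have worked directly from the definition of an adhesive category, and neither use nor reprove that characterization.
\end{remark}

\end{document}
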